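\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.95in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\title[Stability of periodic waves in the ILW equation]{Nonlinear stability of periodic waves \\ in the intermediate long wave equation \\ under localized perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the elliptic periodic waves of the intermediate long wave equation are nonlinearly stable, for all times and up to a slow modulation of the phase, under perturbations which are small in $H^1(\R)$. The depth, the period, and the amplitude are arbitrary. The Lyapunov functional is an explicit linear combination of the conserved mass, momentum, energy, and a higher-order energy. Its second variation is controlled by a complete system of squared eigenfunctions and by a comparison inequality for the Weierstrass function. We also obtain the spectral stability of all these waves in $L^2(\R)$.
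\end{abstract}

\maketitle

\section{Introduction}

The intermediate long wave (ILW) equation governs long internal waves in a stratified fluid of finite depth \cite{Jos,KKD}. It is integrable \cite{KAS}, and it connects the Korteweg--de Vries (KdV) equation of a shallow fluid with the Benjamin--Ono (BO) equation of a deep fluid. We write it as
\begin{equation}
\label{ILW0}
u_t+\delta^{-1}u_x+2uu_x+T(u_{xx})=0,
\end{equation}
where $u(x,t)$ is real, $\delta>0$ is the depth, and $T(e^{i\xi x})=i\coth(\delta\xi)e^{i\xi x}$. Let
$$
D=-i\partial_x,\qquad G=D\coth(\delta D),
$$
with $G1=\delta^{-1}$. For any $c\in\R$, the substitution $u(x,t)\to u(x-ct,t)+\frac12(c-\delta^{-1})$ turns (\ref{ILW0}) into
\begin{equation}
\label{ILW}
u_t=\partial_x(Gu-u^2),
\end{equation}
and it turns waves traveling with speed $c$ into equilibria. It is therefore enough to study (\ref{ILW}).

The {\em periodic waves} depend on two parameters $k>0$ and $\eta>\delta$, see \cite{AFSS,NM,Par}. Let $\wp$, $\zeta$, $\sigma$ be the Weierstrass functions with the half-periods $\omega=\pi/k$ and $i\eta$. Up to translation, the wave profile is
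\begin{align}
U(x)&=-i\left[\zeta(x+i\eta+i\delta)-\zeta(x+i\eta-i\delta)-\zeta(2i\delta)\right] \notag\\
&=U_0+k\sum_{n\neq0}\frac{\sinh(nk\delta)}{\sinh(nk\eta)}e^{inkx},\qquad U_0=i\zeta(2i\delta)+\frac{2\delta\zeta(\omega)}{\omega}.
\label{wave}
\end{align}
The profile is real, analytic, and $\frac{2\pi}{k}$-periodic. Its amplitude tends to zero as $\eta\to\infty$ and to infinity as $\eta\to\delta$.

\subsection{Motivations and background references}

Solitary waves of the ILW equation are orbitally stable \cite{AB}, and multi-solitons were studied in \cite{LT}. Less is known about the periodic waves (\ref{wave}). Their stability under perturbations of the {\em same period} was obtained in \cite{ACN}, and other proofs were given in \cite{ANP,AP}. For perturbations on the line, the spectrum of the linearized equation near the origin is known to be purely imaginary if the amplitude is {\em small} \cite[Theorem 6.5]{MR}. To our knowledge, the nonlinear stability under localized perturbations has been open for every amplitude, and so has the spectral stability in $L^2(\R)$ for waves which are not small.

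Besides the mass $\int u\,dx$, equation (\ref{ILW}) conserves the momentum, the energy, and a higher-order energy \cite{ABFS}:
\begin{align}
M(u)&=\frac12\int u^2dx, \label{M}\\
E(u)&=\frac12\int u\,Gu\,dx-\frac13\int u^3dx, \label{E}\\
R(u)&=\frac38\int (Gu-u^2)^2dx+\frac18\int(u_x^2-u^4)\,dx. \label{R}
\end{align}
The co-periodic theory rests on $E$ and $M$. It does not extend to the line, where the second variation of the energy has a whole band of negative spectrum.

For integrable equations, this band can sometimes be removed by adding a higher-order energy, as was done for the KdV equation in \cite{DK,ND}. Our starting point is the recent work of Chen, Grant, and Pelinovsky \cite{CGP} on the BO equation. They used the squared eigenfunctions of \cite{SM} to diagonalize the second variations of two commuting energies at once, and they selected a combination which is nonnegative in $L^2(\R)$. This gave orbital stability under perturbations of any fixed multiple period.

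Nonnegativity alone does not control localized perturbations, because the spectrum of the second variation reaches down to zero. For the KdV equation, this difficulty was overcome by Bukieda and de Rijk \cite{BdR}, who combined the variational argument with a modulation of the phase in space and time. Such modulations are a basic tool for dissipative systems, see \cite{JNRZ}.

{\em Our aim is to prove that all periodic waves (\ref{wave}) of the ILW equation are nonlinearly stable under localized perturbations.} The form of the Lyapunov functional comes from \cite{CGP}, and the notion of stability comes from \cite{BdR}. The main new difficulty is that the eigenvalues of the linearized ILW equation are given only implicitly, by a transcendental equation on an elliptic curve. It is then not evident that a positive combination of the energies exists.

\subsection{Main results and applications}

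Proposition \ref{p-crit} below shows that $b=GU-U^2$ is a constant. Let $g_2>0$ and $g_3$ be the invariants of $\wp$. We define
\begin{equation}
\label{const}
\wp_0=\wp(2i\delta),\quad \kappa=(12g_2)^{1/4},\quad
\beta=-\frac{\kappa\sinh^2(\delta\kappa)}{\sinh(2\delta\kappa)-2\delta\kappa},\quad \gamma=\frac32(b-\wp_0).
\end{equation}
The linearization of (\ref{ILW}) at $U$ is $v_t=\partial_xLv$, where $L=E''(U)=G-2U$.

Let $P$ be the Fourier projection in $L^2(\R)$ onto the frequencies $|\xi|\leq k/2$, and let $\mathcal{P}$ be the space of real functions in its range. All Sobolev norms are equivalent on $\mathcal{P}$. Throughout the paper, $\delta$, $k$, $\eta$ are arbitrary subject to $k>0$ and $\eta>\delta>0$. From now on, $c$ and $C$ denote positive constants which depend only on these parameters.

The first result describes the Lyapunov functional.

\begin{theorem}
\label{th-main}
There is $\alpha\in\R$ such that the functional
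\begin{equation}
\label{S}
S(u)=R(u)+\beta E(u)+\gamma M(u)+\alpha\int u\,dx
\end{equation}
satisfies $S'(U)=0$ and $S''(U)\geq0$ in $L^2(\R)$. If $\varphi\in\mathcal{P}$, $w\in H^1(\R)$, and $P(U'w)=0$, then
\begin{equation}
\label{coer}
\langle S''(U)(w-\varphi U'),w-\varphi U'\rangle_{L^2(\R)}\geq c\left(\|\varphi_x\|^2_{L^2(\R)}+\|w\|^2_{H^1(\R)}\right).
\end{equation}
Moreover, the spectrum of $\partial_xL$ in $L^2(\R)$ is purely imaginary.
\end{theorem}

For every real $u_0\in U+H^2(\R)$, equation (\ref{ILW}) has a unique global solution $u\in U+C(\R,H^2(\R))$, see Appendix \ref{app}. The second result is the nonlinear stability of $U$ in this class.

\begin{theorem}
\label{th-nonlin}
There are $\varepsilon_0,C>0$ with the following property. Let the initial data satisfy
$$
u_0(x+\varphi_0(x))=U(x)+w_0(x),\qquad \varepsilon:=\|\varphi_0'\|_{L^2(\R)}+\|w_0\|_{H^1(\R)}\leq\varepsilon_0,
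$$
with $\varphi_0\in\mathcal{P}$ and real $w_0\in H^2(\R)$. Then there is $\varphi\in C^1(\R,\mathcal{P})$ with $\|\varphi(\cdot,0)-\varphi_0\|_{L^2(\R)}\leq C\varepsilon$ such that
\begin{equation}
\label{bound}
\|u(\cdot+\varphi(\cdot,t),t)-U\|_{H^1(\R)}+\|\varphi_x(\cdot,t)\|_{L^2(\R)}+\|\varphi_t(\cdot,t)\|_{L^2(\R)}\leq C\varepsilon
\end{equation}
for all $t\in\R$.
\end{theorem}

The choice $\varphi_0=0$ covers every perturbation $u_0-U\in H^2(\R)$ which is small in $H^1(\R)$. No spatial weight or integrability condition is needed. The initial phase $\varphi_0$ may also be large, as long as it varies slowly. By (\ref{bound}), at any time and on any interval of length $\ell$, the solution differs pointwise from a translate of $U$ by at most $C(1+\ell)^{1/2}\varepsilon$.

The phase compensates for a growth which is already present at the linear level. The linearized equation has the periodic solution $1-2tU'$. By continuity in the Bloch parameter, the norm of the linearized flow from $H^1(\R)$ to $L^2(\R)$ grows at least linearly in time.

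As $\delta\to\infty$, we have $\beta\to-k/2$. After a Galilean transformation, this is the coefficient chosen in \cite{CGP}. We do not claim that our constants are uniform in this limit.

\subsection{Methods and organization of the paper}

In Section \ref{sec-2}, we construct common eigenfunctions of $LD$ and $S''(U)D$ as products of two Lam\'e functions. The use of squared eigenfunctions for periodic waves goes back to \cite{KSF,SM}. In Section \ref{sec-3}, we observe that the Fourier coefficients of these products are Cauchy kernels with interlacing nodes. This gives completeness and spectral stability.

The key step is in Section \ref{sec-4}. A comparison inequality shows that, for $\beta$ in (\ref{const}), none of the eigenvalues of $S''(U)D$ vanishes. Positivity of $S''(U)$ then follows by continuation from zero amplitude. In Section \ref{sec-5}, we show that only one Bloch band of $S''(U)$ touches zero, and that it does so quadratically. This completes the proof of Theorem \ref{th-main}.

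In Section \ref{sec-6}, we expand $S$ near a modulated wave with an error which depends on $\varphi_x$ but not on $\varphi$, and we deduce Theorem \ref{th-nonlin}.

Standard facts about elliptic functions are taken from \cite{WW}, and those of analytic perturbation theory from \cite[Chapter VII]{Kato}. We write $L^2_{\rm per}$ and $H^m_{\rm per}$ for spaces of $\frac{2\pi}{k}$-periodic functions. For an operator $A$ with periodic coefficients, $A_\theta=e^{-i\theta x}Ae^{i\theta x}$ denotes its Bloch operator in $L^2_{\rm per}$.

\section{Eigenfunctions of the linearized ILW equation}
\label{sec-2}

Let $\wp^\pm(x)=\wp(x+i\eta\pm i\delta)$. Differentiation of (\ref{wave}) and the addition formula
$$
[\zeta(a+a')-\zeta(a)-\zeta(a')]^2=\wp(a)+\wp(a')+\wp(a+a')
$$
give
\begin{equation}
\label{U-id}
DU=\wp^+-\wp^-,\qquad U^2=-\wp^+-\wp^--\wp_0.
\end{equation}
We begin with the variational characterization of $U$.

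\begin{proposition}
\label{p-crit}
The function $b=GU-U^2$ is constant, and $S'(U)=0$ for a suitable $\alpha$. The second variation $K=S''(U)$ is given by
\begin{equation}
\label{K}
K=\tilde L+\beta L,\qquad \tilde L=\frac34L^2+\frac14D^2-\frac32(U^2+\wp_0).
\end{equation}
\end{proposition}

\begin{proof}
The function $\wp(x+i\eta)$ is holomorphic for $|{\rm Im}\,x|<\eta$, and $e^{\mp\delta D}$ is the shift by $\pm i\delta$. Hence $DU=-2\sinh(\delta D)\wp(\cdot+i\eta)$, and
$$
GU=-\wp^+-\wp^-+{\rm const}=U^2+{\rm const}.
$$
From $\wp''=6\wp^2-g_2/2$ and (\ref{U-id}), we get $D^3U=6(U^2+\wp_0)DU$. Thus $D^2U=2U^3+6\wp_0U+{\rm const}$. The gradients of the energies are
$$
E'(u)=Gu-u^2,\qquad R'(u)=\frac34(G-2u)(Gu-u^2)+\frac14D^2u-\frac12u^3.
$$
It follows that $E'(U)$ and $R'(U)+\gamma U$ are constants, which determines $\alpha$. One more differentiation gives $R''(U)+\gamma=\tilde L$.
\end{proof}

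For $z$ outside the period lattice, consider the Lam\'e function
$$
\Phi(X;z)=\frac{\sigma(X+z)}{\sigma(X)\sigma(z)}e^{-\zeta(z)X}.
$$
It is doubly periodic in $z$, it equals $X^{-1}+O(X)$ near $X=0$, and $\Phi(-X;-z)=-\Phi(X;z)$. It satisfies
\begin{equation}
\label{Lame}
\Phi_{XX}=[2\wp(X)+\wp(z)]\Phi,\qquad 2[\wp(X)-\wp(z)]\Phi_X=[\wp'(X)-\wp'(z)]\Phi,
\end{equation}
as well as $\Phi(X;z)\Phi(X;-z)=\wp(X)-\wp(z)$. The shifts of $X$ by $2\omega$ and by $2i\eta$ multiply $\Phi$ by $e^{2i\omega p(z)}$ and by $e^{-2\eta\nu(z)}$, where
\begin{equation}
\label{p-nu}
p(z)=i\zeta(z)-\frac{i\zeta(\omega)}{\omega}z,\qquad \nu(z)=i\zeta(z)-\frac{\zeta(i\eta)}{\eta}z=p(z)+\frac{ikz}{2\eta}.
\end{equation}
The last equality is Legendre's relation. We set
$$
\chi^\pm(x;z)=\Phi(x+i\eta\pm i\delta;z),\qquad s(z)=i\Phi(-2i\delta;z),
$$
so that
\begin{equation}
\label{ss}
s(z)s(-z)=\wp(z)-\wp_0.
\end{equation}

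The next proposition says that $\chi^\pm$ solve the spectral problem of \cite{KAS}. It is a form of the known fact that a Darboux transformation shifts the Lam\'e potential \cite{FMRS}.

\begin{proposition}
\label{p-Lax}
We have
\begin{equation}
\label{Lax}
(D-U)\chi^-(\cdot;z)=s(z)\chi^+(\cdot;z),\qquad (D+U)\chi^+(\cdot;-z)=-s(z)\chi^-(\cdot;-z).
\end{equation}
\end{proposition}

\begin{proof}
Regard $(D-U)\chi^--s\chi^+$ as a function of $X=x+i\eta$. Near $X=i\delta$, we have $U=i(X-i\delta)^{-1}+O(X-i\delta)$, so that the singular terms cancel. At $X=-i\delta$, the residue is $i\Phi(-2i\delta;z)-s(z)=0$. Hence this function is entire, and it has the same multipliers as $\Phi(X;z)$. Its quotient by $\Phi(X;z)$ is elliptic, has at most one simple pole, and vanishes at $X=0$. The quotient is therefore zero. The second identity follows by the reflection $X\to-X$, under which $U$ is even.
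\end{proof}

Two solutions with the same value of $s$ produce a squared eigenfunction. Its eigenvalue is expressed through
$$
\Omega(z)=\frac i2\wp'(z)+\beta\wp(z).
$$

\begin{proposition}
\label{p-eig}
Assume that $s(z_1)=s(z_2)=s\neq0$ and that $\theta=p(z_1)-p(z_2)\in\R\setminus k\Z$. Then $\Psi(x)=\chi^-(x;z_1)\chi^+(x;-z_2)$ satisfies
\begin{equation}
\label{eig}
LD\Psi=[\wp(z_1)-\wp(z_2)]\Psi,\qquad KD\Psi=[\Omega(z_1)-\Omega(z_2)]\Psi.
\end{equation}
With $\nu=\nu(z_1)-\nu(z_2)$, its Fourier series is
\begin{equation}
\label{Fourier}
\Psi(x)=kse^{-\eta\nu}\sum_{\xi\in\theta+k\Z}\frac{\sinh(\delta\xi)}{\sinh(\eta(\xi-\nu))}e^{i\xi x}.
\end{equation}
\end{proposition}

\begin{proof}
Write $\wp_j=\wp(z_j)$ and $d_j=\wp_0-\wp_j$ for $j=1,2$, and introduce the meromorphic functions
$$
r_1=s\frac{\chi^+(\cdot;z_1)}{\chi^-(\cdot;z_1)},\qquad r_2=s\frac{\chi^-(\cdot;-z_2)}{\chi^+(\cdot;-z_2)}.
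$$
By (\ref{Lax}), $D$ multiplies the two factors of $\Psi$ by $U+r_1$ and by $-(U+r_2)$. The first equation in (\ref{Lame}) and (\ref{U-id}) then give
\begin{equation}
\label{Ric}
D\Psi=(r_1-r_2)\Psi,\quad Dr_1=d_1-2Ur_1-r_1^2,\quad Dr_2=-d_2+2Ur_2+r_2^2.
\end{equation}
The function $\rho(x)=s\Phi(x+i\eta;z_1)\Phi(x+i\eta;-z_2)$ is holomorphic for $|{\rm Im}\,x|<\eta$. We have $r_1\Psi=\rho(\cdot+i\delta)$ and $r_2\Psi=\rho(\cdot-i\delta)$, so that $D\Psi=-2\sinh(\delta D)\rho$. Since $0\notin\theta+k\Z$, it follows that
\begin{equation}
\label{GPsi}
G\Psi=-2\cosh(\delta D)\rho=-(r_1+r_2)\Psi.
\end{equation}

\underline{Operator $L$.} Equations (\ref{Ric}) imply
\begin{equation}
\label{two}
D[(r_1+r_2)\Psi]=(d_1-d_2)\Psi-2UD\Psi,\qquad D[r_1r_2\Psi]=(d_1r_2-d_2r_1)\Psi.
\end{equation}
The first of these identities and (\ref{GPsi}) give $LD\Psi=(d_2-d_1)\Psi=(\wp_1-\wp_2)\Psi$.

\underline{Operator $\tilde L$.} By (\ref{Ric}), $D^2\Psi=[d_1+d_2-2U(r_1+r_2)-2r_1r_2]\Psi$. Using (\ref{GPsi}) and (\ref{two}), we find
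\begin{align*}
\Psi^{-1}L^2D\Psi&=(d_1-d_2)(r_1+r_2+2U),\\
\Psi^{-1}D^3\Psi&=r_1(d_1+3d_2-2DU+4U^2)-r_2(3d_1+d_2+2DU+4U^2)-2U(d_1-d_2).
\end{align*}
Substitution into (\ref{K}) and the use of (\ref{U-id}) yield
\begin{align*}
\Psi^{-1}\tilde LD\Psi&=r_1(\wp^--\wp_1)-r_2(\wp^+-\wp_2)+U(\wp_2-\wp_1)\\
&=(U+r_1)(\wp^--\wp_1)-(U+r_2)(\wp^+-\wp_2)+UDU.
\end{align*}
By the second equation in (\ref{Lame}), this equals
$$
\frac i2[\wp'(z_1)-\wp'(z_2)]+\frac12D(\wp^++\wp^-+U^2).
$$
The last term vanishes by (\ref{U-id}), which proves (\ref{eig}).

\underline{Fourier series.} We integrate $\Psi e^{-i\xi x}$ over the boundary of the rectangle $|{\rm Re}\,x|\leq\omega$, $0\leq{\rm Im}\,x\leq2\eta$. The vertical sides cancel, and $\Psi(x+2i\eta)=e^{-2\eta\nu}\Psi(x)$. The poles of $\Psi$ inside the rectangle are $x=i(\eta\pm\delta)$, with the residues $\pm ise^{-2\eta\nu}$. Hence
$$
\left(1-e^{2\eta(\xi-\nu)}\right)\int_{-\omega}^{\omega}\Psi e^{-i\xi x}dx=-4\pi se^{\eta\xi-2\eta\nu}\sinh(\delta\xi),
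$$
which is (\ref{Fourier}).
\end{proof}

\section{Completeness of eigenfunctions}
\label{sec-3}

Let $h=2\delta<2\eta$, and let $e_3<e_2<e_1$ be the roots of $4t^3-g_2t-g_3$. We take the points $z_1,z_2$ on one of the two curves
$$
\Gamma_+=\{z=iy:\ h<y<2\eta\},\qquad \Gamma_-=\{z=\omega+iy:\ y\in\R\}.
$$
Recall that $\wp\leq e_3$ on $i\R$ and $e_2\leq\wp\leq e_1$ on $\omega+i\R$.

The function $p$ is real on $\Gamma_\pm$, and $dp/dy=\wp(z)+\zeta(\omega)/\omega$. The number $-\zeta(\omega)/\omega$ is the mean value of $\wp(x+i\eta)$, so it belongs to $(e_3,e_2)$. Hence $p$ decreases on $\Gamma_+$ from a finite value to $-\infty$. It increases on $\Gamma_-$, where $p(z+2i\eta)=p(z)+k$.

The cubic $4t^3-g_2t-g_3$ has a positive local maximum $c_*$ at $t=-\kappa^2/12\in(e_3,e_2)$. This is the reason for the choice of $\kappa$ in (\ref{const}). We define
$$
F(y)=\mp\left[\wp(z)+\frac{\kappa^2}{12}\right]>0,
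$$
where the upper sign refers to $z=iy$ and the lower sign to $z=\omega+iy$. In both cases, $F$ is even and $2\eta$-periodic, and
\begin{equation}
\label{F-ode}
(F')^2=\pm4F^3+\kappa^2F^2-c_*,\qquad F''=\pm6F^2+\kappa^2F.
\end{equation}
Taylor's formula gives
$$
\log\frac{\sigma(z-ih)}{\sigma(z)}+ih\zeta(z)=\int_0^h(h-t)\wp(z-it)\,dt,\qquad z\in\Gamma_\pm.
$$
Consequently, there are nonzero constants $c_\pm$ such that
\begin{equation}
\label{V}
s(z)=c_\pm e^{\mp V(y)}\ \ \text{on }\Gamma_\pm,\qquad V(y)=\int_0^h\tau F(y-h+\tau)\,d\tau.
\end{equation}
On $\Gamma_+$, we have $V\to+\infty$ at both ends, because $F$ has double poles at $0$ and $2\eta$.

We call $(z_1,z_2)$ an {\em admissible pair} if the two points lie on the same curve $\Gamma_\pm$, are not congruent modulo the lattice, and satisfy $V(y_1)=V(y_2)$. Its {\em wave number} is $\xi=p(z_1)-p(z_2)$. By (\ref{p-nu}), its {\em node} $\nu=\nu(z_1)-\nu(z_2)$ is
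\begin{equation}
\label{node}
\nu=\xi-\frac{k(y_1-y_2)}{2\eta}.
\end{equation}
Both eigenvalues in (\ref{eig}) are real for an admissible pair. The following proposition shows that the nodes interlace with the Fourier frequencies.

\begin{proposition}
\label{p-pairs}
Let $\theta\in(0,k)$ and $\xi_n=\theta+nk$. For every $n\in\Z$, there is an admissible pair on $\Gamma_+$ with the wave number $\xi_n$. Its node lies in $(\xi_n,\xi_{n+1})$ if $n\geq0$ and in $(\xi_{n-1},\xi_n)$ if $n\leq-1$. There are also two admissible pairs on $\Gamma_-$ with the wave number $\theta$ and with distinct nodes in $(\xi_{-1},\xi_0)$.
\end{proposition}

\begin{proof}
We regard $V$ as a function of $p$.

\underline{Curve $\Gamma_+$.} Let $\xi>0$. The difference $V(p+\xi)-V(p)$ is positive near the right end of its domain. It cannot be positive everywhere, since $V(p-j\xi)\to+\infty$ as $j\to\infty$. Hence it has a zero, which gives a pair with the wave number $\xi$. Here $0<y_2-y_1<2\eta$, so that $\nu\in(\xi,\xi+k)$ by (\ref{node}). Exchanging $z_1$ and $z_2$ changes the signs of $\xi$ and $\nu$.

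\underline{Curve $\Gamma_-$.} The function $V(p+\theta)-V(p)$ is $k$-periodic with zero mean, so it has at least two zeros in a period. They give pairs $(z_1,z_2)$ and $(z_1',z_2')$ with $z_2\not\equiv z_2'$. For both pairs, $0<y_1-y_2<2\eta$ and $\nu\in(\theta-k,\theta)$.

Suppose that the two nodes coincide. Then $z_1-z_2=z_1'-z_2'=:a$ by (\ref{node}). The function $p(z+a)-p(z)$ is elliptic of order two and invariant under $z\to-z-a$. It takes the value $\theta$ at $z_2$ and at $z_2'$, so that $z_2'\equiv-z_1$ and $z_1'\equiv-z_2$. Thus $s(-z_1)=s(-z_2)$, and (\ref{ss}) gives $\wp(z_1)=\wp(z_2)$. It follows that $z_2\equiv-z_1\equiv z_2'$, a contradiction.
\end{proof}

We fix such pairs for every $\theta\in(0,k)$, and we denote by $\mathcal{E}_\theta\subset L^2_{\rm per}$ the set of the corresponding functions $e^{-i\theta x}\Psi$. The proof of completeness uses the classical relation between interlacing and Herglotz functions \cite[Chapter VII]{Lev}.

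\begin{proposition}
\label{p-complete}
For every $\theta\in(0,k)$, the span of $\mathcal{E}_\theta$ is dense in $L^2_{\rm per}$.
\end{proposition}

\begin{proof}
Let $\sum_n w_ne^{inkx}\in L^2_{\rm per}$ be orthogonal to $\mathcal{E}_\theta$. Set
$$
a_n=e^{2\eta\xi_n},\qquad m_n=\bar w_ne^{\eta\xi_n}\sinh(\delta\xi_n),\qquad A(Z)=\sum_{n\in\Z}\frac{m_n}{a_n-Z}.
$$
Since $\delta<\eta$, we have $\sum_n|m_n|/(1+a_n)<\infty$. Therefore $A$ is meromorphic in $\C\setminus\{0\}$, and $|A(Z)|\lesssim(1+|Z|)/|{\rm Im}\,Z|$. By dominated convergence, $A(Z)\to0$ as $Z\to-\infty$ and $ZA(Z)\to0$ as $Z\to0^-$.

By (\ref{Fourier}), $A(e^{2\eta\nu})=0$ for every node $\nu$. By Proposition \ref{p-pairs}, $A$ has a zero $b_n$ in each interval $(a_n,a_{n+1})$ and one further zero $b_*\in(a_{-1},a_0)$. Define
$$
H(Z)=\prod_{n\in\Z}\frac{(b_n-Z)(1+a_n)}{(a_n-Z)(1+b_n)}
=\exp\sum_{n\in\Z}\int_{a_n}^{b_n}\left(\frac1{t-Z}-\frac1{t+1}\right)dt.
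$$
The product is meromorphic in $\C\setminus\{0\}$, with simple poles $a_n$ and simple zeros $b_n$. The second expression shows that $0<\arg H<\pi$ in the upper half-plane. Thus $-1/H$ is a Herglotz function, and $|H(Z)|^{-1}\lesssim(1+|Z|)^2/|{\rm Im}\,Z|$. On the negative axis, $0<(\log H)'<1/|Z|$ and $H(-1)=1$, so that $H(Z)\geq\min(1,1/|Z|)$.

The quotient $B=A/H=\sum_jB_jZ^j$ is holomorphic in $\C\setminus\{0\}$. On the circle $|Z|=r$, we have $|Z^2-r^2|=2r|{\rm Im}\,Z|$. Hence $|(Z^2-r^2)^2B(Z)|\lesssim r^2(1+r)^3$ there, and Cauchy's estimate gives
$$
|B_{j-4}-2r^2B_{j-2}+r^4B_j|\lesssim r^{2-j}(1+r)^3.
$$
Letting $r\to\infty$ and $r\to0$, we find $B_j=0$ for $j\geq2$ and for $j\leq-3$. On the negative axis, $B=o(|Z|)$ at infinity and $B=o(1/|Z|)$ at zero. Therefore $B$ is constant. Since $B(b_*)=0$, we get $A=0$, and so $w_n=0$ for all $n$.
\end{proof}

The spectral stability in Theorem \ref{th-main} is a consequence. The operators $(DL)_\theta$ have compact resolvent, since they are lower-order perturbations of self-adjoint Fourier multipliers of order two. Let $\theta\in(0,k)$. By (\ref{eig}), an eigenfunction of $(DL)_\theta$ with a nonreal eigenvalue would be orthogonal to $\mathcal{E}_\theta$, which is impossible. The eigenvalues for $\theta=0$ are real by continuity. The spectrum of $\partial_xL=iDL$ in $L^2(\R)$ is the union of the Bloch spectra, so it is purely imaginary.

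\section{Positivity of the second variation in Theorem \ref{th-main}}
\label{sec-4}

\subsection{Nonvanishing of the eigenvalues}

The next proposition explains the choice of $\beta$ in (\ref{const}).

\begin{proposition}
\label{p-key}
Every admissible pair satisfies $\Omega(z_1)\neq\Omega(z_2)$. At every point of $\Gamma_\pm$ where $V'(y)=0$, we have $d\Omega/dy\neq0$.
\end{proposition}

\begin{proof}
We treat the two assertions together. Let $F_j(\tau)=F(y_j-h+\tau)$ for $\tau\in[0,h]$, and let $\Sigma=F_1+F_2$. For the first assertion, set $g=F_1-F_2$ and $\mu=\Omega(z_1)-\Omega(z_2)$. For the second one, set $y_1=y_2=y$, $g=F_1'$, and $\mu=d\Omega/dy$. On $\Gamma_\pm$, we have $\Omega=\mp(\frac12F'+\beta F)+{\rm const}$. Hence (\ref{F-ode}) and (\ref{V}) give in both cases
$$
\int_0^h\tau g\,d\tau=0,\qquad g''-\kappa^2g=\pm6\Sigma g,\qquad \mu=\mp\frac12\left[g'(h)+2\beta g(h)\right].
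$$

\underline{An integral formula.} The weight $\varrho(\tau)=\sinh(\kappa\tau)-\kappa\tau$ satisfies $\varrho''-\kappa^2\varrho=\kappa^3\tau$ and $\varrho(0)=\varrho'(0)=0$. By (\ref{const}), $2\beta=-\varrho'(h)/\varrho(h)$. Multiplying the equation for $g$ by $\varrho$ and integrating by parts twice, we obtain
\begin{equation}
\label{mu}
\mu=-\frac3{\varrho(h)}\int_0^h\varrho\,\Sigma g\,d\tau.
\end{equation}

\underline{Monotonicity.} By (\ref{F-ode}), the function $Y=F_j^{-1/2}$ satisfies
$$
Y''=\left(\frac{\kappa^2}4-\frac{3c_*}{4F_j^2}\right)Y<\frac{\kappa^2}4Y.
$$
Let $Y_0=\sinh(\kappa\tau/2)$. The Wronskian $Y_0'Y-Y_0Y'$ is positive at $\tau=0$ and increasing. Hence $Y_0/Y$ increases on $[0,h]$. Since $\varrho'=2\kappa Y_0^2$, we conclude that
\begin{equation}
\label{mono}
\varrho'\ \text{ and }\ \varrho'\Sigma\ \text{ are strictly increasing on }[0,h].
\end{equation}

\underline{Reflections.} Since $\wp$ is even and of order two, the zeros of $g$ are the points where $y_1+y_2+2(\tau-h)\in2\eta\Z$. They are spaced by $\eta$. About each of them, $g$ is odd and $\Sigma$ is even. Therefore the functions
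$$
N(\tau)=\int_\tau^hg\,d\tau',\qquad \tilde N(\tau)=\int_\tau^h\Sigma g\,d\tau'
$$
are even about each zero of $g$. Integration by parts gives
\begin{equation}
\label{NN}
\int_0^hN\,d\tau=0,\qquad \int_0^h\varrho'\tilde N\,d\tau=\int_0^h\varrho\,\Sigma g\,d\tau.
\end{equation}

The function $g$ must vanish somewhere in $(0,h)$. Let $\tau_0$ be its largest zero there. After changing the sign of $g$ if necessary, $g>0$ on $(\tau_0,h)$. Put $\tau_1=2\tau_0-h$. By evenness, $N>0$ on $(\tau_1,h)\cap[0,h]$, so that (\ref{NN}) forces $\tau_1>0$. Moreover, $N(\tau_1)=\tilde N(\tau_1)=0$. Since $\tau_0-\tau_1=(h-\tau_1)/2<\eta$, the point $\tau_1$ lies inside the interval
$$
I=[\max(0,\tau_0-\eta),\tau_0],
$$
and $g<0$ in the interior of $I$.

To each $\tau\in(0,h)$ we assign the point
$$
\tau^*=\begin{cases}2\tau_0-\tau, & \tau>\tau_0,\\ \tau, & \tau\in I,\\ 2(\tau_0-\eta)-\tau, & \tau<\tau_0-\eta.\end{cases}
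$$
In all three cases, $\tau^*\in I$ and $\tau^*$ lies between $\tau$ and $\tau_1$. In the last case, $\tau^*<\tau_1$ because $h<2\eta$. By evenness,
$$
N(\tau)=\int_{\tau^*}^{\tau_1}g\,d\tau',\qquad \tilde N(\tau)=\int_{\tau^*}^{\tau_1}\Sigma g\,d\tau'.
$$
Hence $N(\tau)$ has the sign of $\tau-\tau_1$, and $\tilde N(\tau)=\Sigma(\hat\tau)N(\tau)$ for some $\hat\tau$ between $\tau$ and $\tau_1$.

Let $c_1=\varrho'(\tau_1)\Sigma(\tau_1)$. If $\tau>\tau_1$, then (\ref{mono}) gives
$$
\varrho'(\tau)\Sigma(\hat\tau)\geq\varrho'(\hat\tau)\Sigma(\hat\tau)\geq c_1,
$$
and at least one inequality is strict. If $\tau<\tau_1$, both inequalities are reversed. Thus $\varrho'\tilde N>c_1N$ on $(0,h)\setminus\{\tau_1\}$. By (\ref{NN}), the integral in (\ref{mu}) is not zero.
\end{proof}

\subsection{Continuation in the amplitude}

The operator $K_\theta$ is self-adjoint with domain $H^2_{\rm per}$ and has compact resolvent. By (\ref{K}),
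\begin{equation}
\label{Garding}
\langle K_\theta q,q\rangle\geq\frac14\|(D+\theta)q\|^2-C\|q\|^2,
\end{equation}
where the norm and the inner product are those of $L^2_{\rm per}$.

\begin{proposition}
\label{p-pos}
The lowest eigenvalue of $K_\theta$ is positive for $\theta\notin k\Z$. Consequently, $K_0\geq0$, and $K\geq0$ in $L^2(\R)$.
\end{proposition}

\begin{proof}
We may assume that $\theta\in(0,k)$. If $K_\theta q=0$, then (\ref{eig}) and Proposition \ref{p-key} show that $q$ is orthogonal to $\mathcal{E}_\theta$. By Proposition \ref{p-complete}, $q=0$. Thus the lowest eigenvalue of $K_\theta$ is nonzero for every $\eta>\delta$.

We now fix $\delta$, $k$, $\theta$ and vary $\eta$. As $\eta\to\infty$, the trigonometric limits of the Weierstrass functions give
$$
U\to\frac k2\coth(k\delta),\qquad \wp_0\to-\frac{k^2}{12}-\frac{k^2}{4\sinh^2(k\delta)},\qquad g_2\to\frac{k^4}{12},
$$
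where $U$ converges with all derivatives. Hence $\kappa\to k$ and $\beta\to-k/(2m'(k))$, where $m(\xi)=\xi\coth(\delta\xi)$. The lowest eigenvalue of $K_\theta$ is therefore continuous in $\eta\in(\delta,\infty]$. At $\eta=\infty$, the operator $K$ is the Fourier multiplier with the symbol
$$
\frac34\left(m(\xi)-m(k)\right)^2+\frac14\left[\xi^2-k^2-\frac{2k}{m'(k)}\left(m(\xi)-m(k)\right)\right].
$$
The expansion
$$
m(\xi)=\frac1\delta+\sum_{j=1}^\infty\frac{2\delta\xi^2}{\delta^2\xi^2+\pi^2j^2}
$$
shows that $m$ is an increasing concave function of $\xi^2$. The square bracket is thus nonnegative, and the symbol is positive for $\xi\neq\pm k$. The lowest eigenvalue of $K_\theta$ is positive at $\eta=\infty$ and never vanishes, so it is positive for all $\eta>\delta$.
\end{proof}

\section{Degeneracy of the second variation in Theorem \ref{th-main}}
\label{sec-5}

\subsection{The lowest Bloch band}

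Translation invariance gives $K_0U'=0$. We show that there is no further degeneracy.

\begin{proposition}
\label{p-band}
The kernel of $K_0$ is spanned by $U'$. The eigenvalue of $K_\theta$ which vanishes at $\theta=0$ is at least $c\theta^2$ for small real $\theta$.
\end{proposition}

\begin{proof}
Let $\lambda_1(\theta),\dots,\lambda_l(\theta)$ be the eigenvalues of $K_\theta$ which vanish at $\theta=0$, counted with multiplicity. By Rellich's theorem, they can be chosen analytic near $\theta=0$, together with orthonormal eigenfunctions $f_j(\theta)$. By Proposition \ref{p-pos}, each $\lambda_j$ vanishes to an even order. It is therefore enough to prove that
\begin{equation}
\label{prod}
\lambda_1(\theta)\cdots\lambda_l(\theta)\geq c\theta^3\qquad\text{for small }\theta>0.
\end{equation}

\underline{Size of the eigenvalues of $KD$.} We claim that
\begin{equation}
\label{lower}
|\Omega(z_1)-\Omega(z_2)|\geq c\min(1,|\xi|)
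\end{equation}
for all admissible pairs on $\Gamma_+$, and for those on $\Gamma_-$ whose wave number satisfies $|\xi|\leq k/2$.

The quotient $[\Omega(z_1)-\Omega(z_2)]/[p(z_1)-p(z_2)]$ extends continuously to $z_1=z_2$. By Rolle's theorem, admissible pairs can merge only at a critical point of $V$. Hence Proposition \ref{p-key} gives (\ref{lower}) on compact sets. By periodicity, this settles the case of $\Gamma_-$.

On $\Gamma_+$, the function $V$ tends to $+\infty$ at both ends. It is monotone near each end, because $s'/s$ is elliptic and so has finitely many zeros in a period. If a pair leaves every compact set, its two points must therefore tend to opposite ends. Then $|\Omega(z_1)-\Omega(z_2)|\to\infty$, since $\Omega$ is regular at $ih$ and has a pole at $2i\eta$. This proves (\ref{lower}).

\underline{A determinant.} The operators $(DK)_\theta$ with domain $H^3_{\rm per}$ are lower-order perturbations of self-adjoint Fourier multipliers of order three. They have compact resolvent, depend analytically on $\theta$, and have the adjoints $(KD)_\theta$. Choose $r>0$ so small that $r<c\min(1,k/2)$, with $c$ from (\ref{lower}), and that zero is the only eigenvalue of $(DK)_0$ in the closed disk of radius $r$. For small $\theta$, let $\Pi_\theta$ be the Riesz projection of $(DK)_\theta$ for this disk. Let $A_\theta$ be the restriction of $(DK)_\theta$ to the range of $\Pi_\theta$. The rank of $\Pi_\theta$ is constant, and $A_\theta$ is uniformly bounded.

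As $\theta\to0$, the vectors $\Pi_\theta f_j(\theta)$ tend to the orthonormal vectors $f_j(0)$. In addition,
$$
A_\theta\Pi_\theta f_j(\theta)=\lambda_j(\theta)\Pi_\theta(D+\theta)f_j(\theta)=O(\lambda_j(\theta)).
$$
Completing these vectors to an almost orthonormal basis, we get $|\det A_\theta|\leq C\lambda_1(\theta)\cdots\lambda_l(\theta)$.

For $\theta>0$, the projection $\Pi_\theta^*$ fixes the elements of $\mathcal{E}_\theta$ whose eigenvalues lie in the disk, and it annihilates the others. By Proposition \ref{p-complete}, its range is spanned by the former. By (\ref{lower}), they can only come from the three pairs with the wave number $\theta$, and their eigenvalues have modulus at least $c\theta$. Hence $|\det A_\theta|\geq c\theta^3$, which proves (\ref{prod}).
\end{proof}

\subsection{Coercivity}

Let $|\theta|\leq k/2$ and $q=f-aU'$, where $a\in\C$ and $f\in H^1_{\rm per}$ is orthogonal to $U'$. We first show that
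\begin{equation}
\label{fiber}
\langle K_\theta q,q\rangle\geq c\left(\theta^2|a|^2+\|f\|^2\right).
\end{equation}
For $\theta$ away from zero, this follows from Proposition \ref{p-pos} and continuity. For small $\theta$, write $q=a_1f_1(\theta)+q^\perp$ with $q^\perp\perp f_1(\theta)$. By Proposition \ref{p-band},
$$
\langle K_\theta q,q\rangle\geq c\left(\theta^2|a_1|^2+\|q^\perp\|^2\right).
$$
Since $f_1(\theta)$ is within $O(\theta)$ of a multiple of $U'$, we have $\|f\|\leq C|\theta a_1|+\|q^\perp\|$. Together with $|a|\leq C\|q\|$, this gives (\ref{fiber}).

The function $\langle K_\theta U',U'\rangle$ is analytic and nonnegative, and it vanishes at $\theta=0$. Hence
\begin{equation}
\label{upper}
\langle K_\theta U',U'\rangle\leq C\theta^2.
\end{equation}
It follows that $\langle K_\theta f,f\rangle\leq2\langle K_\theta q,q\rangle+C\theta^2|a|^2$. By (\ref{Garding}), we may now replace $\|f\|$ in (\ref{fiber}) by $\|f\|_{H^1_{\rm per}}$.

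Finally, we use the Bloch transform $\check w(\theta,x)=\sum_n\hat w(\theta+nk)e^{inkx}$ with $|\theta|\leq k/2$. For $\varphi\in\mathcal{P}$, the transform of $\varphi U'$ is $\hat\varphi(\theta)U'$. The condition $P(U'w)=0$ means that $\check w(\theta,\cdot)\perp U'$ for almost every $\theta$. Integration of the improved bound (\ref{fiber}) in $\theta$ gives (\ref{coer}). This finishes the proof of Theorem \ref{th-main}.

\section{Nonlinear stability in Theorem \ref{th-nonlin}}
\label{sec-6}

All norms in this section are taken on $\R$. Let $\mathfrak{s}(u)$ be the density of $S$ given by (\ref{M})--(\ref{R}) and (\ref{S}). Since $S'(U)=0$, the integral of $\mathfrak{s}(U+v)-\mathfrak{s}(U)$ for $v\in C_c^\infty(\R)$ equals
\begin{align}
\cS(v)&=\int_\R\left[\frac38(Lv-v^2)^2+\frac18v_x^2-\frac34(U^2+\wp_0)v^2-\frac12Uv^3-\frac18v^4\right]dx \notag\\
&\quad+\beta\int_\R\left[\frac12vLv-\frac13v^3\right]dx.
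\label{cS}
\end{align}
This formula defines $\cS$ on $H^1(\R)$, and its quadratic part is $\frac12\langle Kv,v\rangle$. By Proposition \ref{p-gwp} in Appendix \ref{app}, $\cS(u-U)$ is conserved in time.

\subsection{Expansion near a modulated wave}

The next proposition does not require $u-U$ to be small.

\begin{proposition}
\label{p-expand}
Let $\varphi\in H^3(\R)$ and $w\in H^1(\R)$ be real, and let $\cN=\|\varphi_x\|_{H^2}+\|w\|_{H^1}$ be sufficiently small. Define $u$ by $u(x+\varphi(x))=U(x)+w(x)$. Then
\begin{gather}
\left|\cS(u-U)-\frac12\langle K(w-\varphi U'),w-\varphi U'\rangle\right|\leq C\cN^3, \label{cubic}\\
\|Gu-u^2-b\|_{L^2}\leq C\cN. \label{resid}
\end{gather}
\end{proposition}

\begin{proof}
The map $(\varphi,w)\mapsto u-U$ is continuous from $H^3\times H^1$ to $H^1$, so we may assume that $\varphi,w\in C_c^\infty(\R)$. For $\tau\in[0,1]$, set
$$
X=x+\tau\varphi,\qquad J=1+\tau\varphi_x,\qquad W=U+\tau w,
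$$
and define $u_\tau$ by $u_\tau\circ X=W$. For fixed $\varphi$ and $w$, we have $u_\tau=U+\tau(w-\varphi U')+O(\tau^2)$ in $H^1$. Hence the Taylor polynomial of degree two of $\cS(u_\tau-U)$ at $\tau=0$ is $\frac12\tau^2\langle K(w-\varphi U'),w-\varphi U'\rangle$. A change of variables gives
\begin{equation}
\label{change}
\cS(u_\tau-U)=\int_\R\left[J\,\mathfrak{s}(u_\tau)\circ X-\mathfrak{s}(U)\right]dx.
\end{equation}
To obtain (\ref{cubic}), we bound the third $\tau$-derivative of the integrand by $C\cN^3$ in $L^1$.

\underline{The nonlocal term.} The operator $G$ has the representation
$$
Gu(x)=\frac{u(x)}\delta+{\rm p.v.}\int_\R\frac{n(|r|)}{r}u_x(x-r)\,dr,\qquad n(r)=\frac{r}{\delta(e^{\pi r/\delta}-1)}.
$$
The function $n$ is smooth on $[0,\infty)$ and decays exponentially with all derivatives. Let $a=[\varphi(x)-\varphi(x-r)]/r$, so that $X(x)-X(x-r)=r(1+\tau a)$. Changing variables, we get
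\begin{equation}
\label{GX}
(Gu_\tau)\circ X=\frac W\delta+\frac1J\left(GW-\frac W\delta\right)+\int_\R Q(x,r,\tau)W_x(x-r)\,dr,
\end{equation}
where
$$
Q=\frac{n(|r|(1+\tau a))-n(|r|)}{r(1+\tau a)}+\frac{\tau\,n(|r|)\,[\varphi_x(x)-a]}{r(1+\tau a)J}.
$$
Let $\rho(x,r)$ be the maximum of $|\varphi_x|+|\varphi_{xx}|$ on $[x-|r|,x+|r|]$. Then $|a|\leq\rho$ and $|\varphi_x(x)-a|\leq|r|\rho$. It follows that
\begin{equation}
\label{Q}
|\partial_\tau^jQ|\leq Ce^{-c|r|}\rho^{\max(j,1)},\qquad 0\leq j\leq3.
\end{equation}
By Sobolev's inequality on intervals,
\begin{equation}
\label{rho}
\|\rho(\cdot,r)\|_{L^\infty}\leq C\cN,\qquad \|\rho(\cdot,r)\|_{L^2}\leq C(1+|r|)^{1/2}\cN.
\end{equation}

\underline{The third derivative.} We introduce two classes of functions of $(x,\tau)$, with bounds uniform in $\tau\in[0,1]$ and with $0\leq j\leq3$.
\begin{itemize}
\item $A\in\cA$ if $\partial_\tau^jA=O(\cN^j)$ in $L^\infty$ for all $j$, in $L^2$ for $j\geq1$, and in $L^1$ for $j\geq2$.
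\item $B\in\cB$ if $\partial_\tau^jB=O(\cN^{j+1})$ in $L^2$ for all $j$, and in $L^1$ for $j\geq1$.
\end{itemize}
By Leibniz's rule and H\"older's inequality, $\cA\cdot\cA\subset\cA$ and $\cA\cdot\cB\subset\cB$. The class $\cA$ contains $J$, $J^{-1}$, $W$, $U'$, and $GU$. The class $\cB$ contains $w$, $w_x$, and $Gw$. Thus $(\partial_xu_\tau)\circ X=W_x/J$ belongs to $\cA+\tau\cB$. By (\ref{GX})--(\ref{rho}) and Minkowski's inequality, so does $(Gu_\tau)\circ X$.

The density $\mathfrak{s}(u)$ is a polynomial in $u$, $u_x$, and $Gu$, of degree two in the last two variables. Hence the integrand in (\ref{change}) is a finite sum of terms $A$, $\tau B$, and $\tau^2B_1B_2$ with $A\in\cA$ and $B,B_1,B_2\in\cB$. The third derivative of each such term is $O(\cN^3)$ in $L^1$. This proves (\ref{cubic}).

The function $(Gu_\tau-u_\tau^2-b)\circ X$ belongs to $\cA+\tau\cB$ and vanishes at $\tau=0$. Its $\tau$-derivative is $O(\cN)$ in $L^2$, which gives (\ref{resid}).
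\end{proof}

\subsection{Construction of the phase}

Let $u$ be the solution in Theorem \ref{th-nonlin}. For $\varphi\in\mathcal{P}$ with $\|\varphi_x\|_{L^\infty}<\frac12$, set
$$
w=u(\cdot+\varphi,t)-U,\qquad \cN=\|\varphi_x\|_{H^2}+\|w\|_{H^1},\qquad \cF(\varphi,t)=P(U'w)\in\mathcal{P}.
$$
We have $u-U\in C(\R,H^2)\cap C^1(\R,L^2)$. In particular, $u_x$ is bounded and uniformly continuous in $x$. Hence $\cF$ is of class $C^1$, and
$$
\cF_\varphi\psi=P\left[\frac{U'(U'+w_x)}{1+\varphi_x}\psi\right],\qquad
\cF_t=P\left[\frac{U'}{1+\varphi_x}\partial_x\left((Gu-u^2-b)(\cdot+\varphi,t)\right)\right].
$$
Let $c_0>0$ be the mean value of $(U')^2$. For $\psi\in\mathcal{P}$, we have $P[(U')^2\psi]=c_0\psi$ and $\|\psi\|_{L^\infty}\leq C\|\psi\|_{L^2}$. The operator $P\partial_x$ is bounded in $L^2$. Using these facts and (\ref{resid}), we find $\varepsilon_1>0$ such that
\begin{equation}
\label{F-bounds}
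\|\cF_\varphi-c_0\|_{\mathcal{P}\to\mathcal{P}}\leq\frac{c_0}2,\qquad \|\cF_t\|_{L^2}\leq C\cN\qquad\text{if }\cN\leq\varepsilon_1.
\end{equation}
By (\ref{coer}) and (\ref{cubic}), we can decrease $\varepsilon_1$ so that
\begin{equation}
\label{nl-coer}
\cN^2\leq C\,\cS(u(\cdot,t)-U)\qquad\text{if }\cN\leq\varepsilon_1\text{ and }\cF(\varphi,t)=0.
\end{equation}

\underline{Initial time.} By (\ref{upper}), $\langle K(\varphi_0U'),\varphi_0U'\rangle\leq C\|\varphi_0'\|_{L^2}^2$. Applying (\ref{cubic}) to $(\varphi_0,w_0)$, we obtain
\begin{equation}
\label{init}
\cS(u_0-U)\leq C\varepsilon^2.
\end{equation}
Let $t=0$ and $\varphi=\varphi_0+\psi$ with small $\psi\in\mathcal{P}$. Then $w=(U+w_0)\circ Y-U$, where $Y=({\rm id}+\varphi_0)^{-1}\circ({\rm id}+\varphi)$ satisfies $|Y-x|+|Y_x-1|\leq C(|\psi|+|\psi_x|)$. Hence $\cN\leq C(\varepsilon+\|\psi\|_{L^2})$. We also have $\|\cF(\varphi_0,0)\|_{L^2}\leq C\varepsilon$. By (\ref{F-bounds}), the map $\psi\mapsto\psi-c_0^{-1}\cF(\varphi_0+\psi,0)$ is a contraction of a ball of radius $C\varepsilon$ in $\mathcal{P}$, if $\varepsilon_0$ is small. Its fixed point gives $\varphi(0)$ with
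$$
\cF(\varphi(0),0)=0,\qquad \|\varphi(0)-\varphi_0\|_{L^2}\leq C\varepsilon,\qquad \cN(0)\leq C\varepsilon<\varepsilon_1.
$$

\underline{All times.} By the implicit function theorem, $\varphi(0)$ extends to a $C^1$ solution of $\cF(\varphi(t),t)=0$ on a maximal open interval on which the continuous function $\cN(t)$ stays below $\varepsilon_1$. On this interval, (\ref{nl-coer}), (\ref{init}), and the conservation of $\cS$ give
$$
\cN(t)\leq C\varepsilon\leq\frac{\varepsilon_1}2,
$$
provided that $\varepsilon_0$ is small. By (\ref{F-bounds}), $\varphi_t=-\cF_\varphi^{-1}\cF_t$ satisfies $\|\varphi_t\|_{L^2}\leq C\varepsilon$. If the interval had a finite endpoint, $\varphi(t)$ would converge there in $\mathcal{P}$ to a zero of $\cF$ with $\cN\leq\varepsilon_1/2$. The implicit function theorem would then extend it further. Hence the interval is $\R$, and Theorem \ref{th-nonlin} is proved.

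\appendix

\section{Global solutions on the periodic background}
\label{app}

The perturbation $v=u-U$ satisfies
\begin{equation}
\label{pert}
v_t=\partial_x(Lv-v^2).
\end{equation}

\begin{proposition}
\label{p-gwp}
For all real initial data in $H^2(\R)$, equation (\ref{pert}) has a unique solution $v\in C(\R,H^2(\R))\cap C^1(\R,L^2(\R))$. Both integrals in (\ref{cS}) are conserved.
\end{proposition}

\begin{proof}
The operator $\partial_xG$ is a skew-adjoint Fourier multiplier, and $U$ has bounded derivatives of all orders. The classical energy method \cite{ABFS,Kato75} therefore gives local well-posedness in $H^2(\R)$. The solution exists, and keeps any higher Sobolev regularity, as long as its $H^2$ norm is bounded. By continuous dependence on the data, we may carry out the estimates for smooth solutions.

\underline{Conservation.} For smooth periodic $u$, integration by parts gives
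$$
\oint R'(u)\partial_xE'(u)\,dx=\frac14\oint\left[3u_x(Gu)^2-u_x^3\right]dx.
$$
This integral vanishes, because $\sum_{i<j}\coth(\delta\xi_i)\coth(\delta\xi_j)=-1$ for nonzero frequencies with $\xi_1+\xi_2+\xi_3=0$. Hence $\oint S'(u)\partial_xE'(u)\,dx=0$. Let $v$ be a Schwartz function. We apply the last identity to the sum of $U$ and the periodization of $v$ with period $2\pi j/k$, and let $j\to\infty$. Since $G$ preserves the Schwartz class and commutes with periodization, we get
$$
\langle\cS'(v),\partial_x(Lv-v^2)\rangle_{L^2(\R)}=0.
$$
By density, this holds for every $v\in H^2(\R)$, so that $\cS$ is conserved. The second integral in (\ref{cS}) is the Hamiltonian of (\ref{pert}). It is conserved, and hence so is the first one.

\underline{Bound in $H^1$.} We have $\frac d{dt}\|v\|_{L^2}^2=-2\int U'v^2dx$, so the $L^2$ norm is bounded on finite time intervals. Conservation of the first integral in (\ref{cS}) and the inequality $\|v\|_{L^\infty}^2\leq\|v\|_{L^2}\|v_x\|_{L^2}$ give the same conclusion for the $H^1$ norm.

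\underline{Bound in $H^2$.} We write $v_t=\partial_x|D|v+f$, where $\|f\|_{H^1}\leq C(1+\|v\|_{H^1})\|v\|_{H^2}$. A direct computation gives
$$
\frac d{dt}\|v_{xx}\|_{L^2}^2=-10\int_\R v_xv_{xx}^2dx+O(\|v\|_{H^2}^2).
$$
We remove the cubic term by the correction which appears in the $H^2$ conservation law of the BO equation. Let $\mathcal{C}(v_1,v_2,v_3)$ be the trilinear form obtained from $\int v_1v_2v_3\,dx$ by inserting the symbol $(\sum|\xi_j|)(\sum\xi_j^2)$ on the plane $\xi_1+\xi_2+\xi_3=0$. On this plane, the two largest frequencies are comparable. Estimating the Fourier transform at the smallest frequency in $L^1$, we get
$$
|\mathcal{C}(f,v,v)|\leq C\|f\|_{H^1}\|v\|_{H^1}\|v\|_{H^2},\qquad |\mathcal{C}(v,v,v)|\leq C\|v\|_{H^1}^2\|v\|_{H^2}.
$$
On the same plane, $(\sum|\xi_j|)(\sum\xi_j|\xi_j|)=4\xi_1\xi_2\xi_3$, and the symmetrized symbol of $\int v_xv_{xx}^2dx$ is $-\frac i6\xi_1\xi_2\xi_3\sum\xi_j^2$. Therefore
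$$
\frac d{dt}\mathcal{C}(v,v,v)=-24\int_\R v_xv_{xx}^2dx+3\,\mathcal{C}(f,v,v).
$$
The time derivative of $\|v_{xx}\|_{L^2}^2-\frac5{12}\mathcal{C}(v,v,v)$ is thus bounded by $C(1+\|v\|_{H^1})^2\|v\|_{H^2}^2$. By Gronwall's inequality, the $H^2$ norm is bounded on finite time intervals, and the solution is global.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABFS} L. Abdelouhab, J. L. Bona, M. Felland, and J.-C. Saut, Nonlocal models for nonlinear, dispersive waves, Physica D {\bf 40} (1989), 360--392.

\bibitem{AFSS} M. J. Ablowitz, A. S. Fokas, J. Satsuma, and H. Segur, On the periodic intermediate long wave equation, J. Phys. A {\bf 15} (1982), 781--786.

\bibitem{AB} J. P. Albert and J. L. Bona, Total positivity and the stability of internal waves in stratified fluids of finite depth, IMA J. Appl. Math. {\bf 46} (1991), 1--19.

\bibitem{ANP} G. Alves, F. Natali, and A. Pastor, Sufficient conditions for orbital stability of periodic traveling waves, arXiv:1611.04771.

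\bibitem{AP} T. P. de Andrade and A. Pastor, Orbital stability of one-parameter periodic traveling waves for dispersive equations and applications, arXiv:2004.10224.

\bibitem{ACN} J. Angulo, E. Cardoso Jr., and F. Natali, Stability properties of periodic traveling waves for the intermediate long wave equation, Rev. Mat. Iberoam. {\bf 33} (2017), 417--448.

\bibitem{BdR} E. Bukieda and B. de Rijk, Nonlinear stability of periodic waves in the Korteweg--de Vries equation under localized perturbations, arXiv:2607.08401.

\bibitem{CGP} J. Chen, C. Grant, and D. E. Pelinovsky, Nonlinear stability of periodic waves in the Benjamin--Ono equation, arXiv:2611.27036.

\bibitem{DK} B. Deconinck and T. Kapitula, The orbital stability of the cnoidal waves of the Korteweg--de Vries equation, Phys. Lett. A {\bf 374} (2010), 4018--4022.

\bibitem{FMRS} D. J. Fern\'andez, B. Mielnik, O. Rosas-Ortiz, and B. F. Samsonov, The phenomenon of Darboux displacements, Phys. Lett. A {\bf 294} (2002), 168--174.

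\bibitem{JNRZ} M. A. Johnson, P. Noble, L. M. Rodrigues, and K. Zumbrun, Behavior of periodic solutions of viscous conservation laws under localized and nonlocalized perturbations, Invent. Math. {\bf 197} (2014), 115--213.

\bibitem{Jos} R. I. Joseph, Solitary waves in a finite depth fluid, J. Phys. A {\bf 10} (1977), L225--L227.

\bibitem{Kato75} T. Kato, Quasi-linear equations of evolution, with applications to partial differential equations, Lecture Notes in Math. {\bf 448}, Springer, 1975, 25--70.

\bibitem{Kato} T. Kato, {\em Perturbation Theory for Linear Operators}, second edition, Springer, 1976.

\bibitem{KAS} Y. Kodama, M. J. Ablowitz, and J. Satsuma, Direct and inverse scattering problems of the nonlinear intermediate long wave equation, J. Math. Phys. {\bf 23} (1982), 564--576.

\bibitem{KKD} T. Kubota, D. R. S. Ko, and L. D. Dobbs, Weakly-nonlinear, long internal gravity waves in stratified fluids of finite depth, J. Hydronautics {\bf 12} (1978), 157--165.

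\bibitem{KSF} E. A. Kuznetsov, M. D. Spector, and G. E. Fal'kovich, On the stability of nonlinear waves in integrable models, Physica D {\bf 10} (1984), 379--386.

\bibitem{Lev} B. Ya. Levin, {\em Distribution of Zeros of Entire Functions}, American Mathematical Society, 1980.

\bibitem{LT} Z. Lu and S.-F. Tian, Stability of $n$-soliton solutions for the intermediate long wave equation, arXiv:2512.08562.

\bibitem{MR} A. Maspero and A. M. Radakovic, Full description of Benjamin--Feir instability for generalized Korteweg--de Vries equations, arXiv:2404.06172.

\bibitem{NM} A. Nakamura and Y. Matsuno, Exact one- and two-periodic wave solutions of fluids of finite depth, J. Phys. Soc. Japan {\bf 48} (1980), 653--657.

\bibitem{ND} M. Nivala and B. Deconinck, Periodic finite-genus solutions of the KdV equation are orbitally stable, Physica D {\bf 239} (2010), 1147--1158.

\bibitem{Par} A. Parker, Periodic solutions of the intermediate long-wave equation: a nonlinear superposition principle, J. Phys. A {\bf 25} (1992), 2005--2032.

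\bibitem{SM} M. D. Spector and T. Miloh, Stability of nonlinear periodic internal waves in a deep stratified fluid, SIAM J. Appl. Math. {\bf 54} (1994), 688--707.

\bibitem{WW} E. T. Whittaker and G. N. Watson, {\em A Course of Modern Analysis}, fourth edition, Cambridge University Press, 1927.

\end{thebibliography}

\end{document}
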